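\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\textnormal E}}
\newcommand\PP{{\textnormal P}}
\newcommand\I{{\mathbb I}}
\newcommand\W{{\mathcal W}}
\newcommand\Pb{\overline{\Phi}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Conjunction probability on arbitrary compact sets]{Conjunction probability of smooth stationary Gaussian fields on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent copies of a smooth stationary Gaussian field and let $S\subset\R^d$ be compact. We study the probability that all the fields exceed a high level $u$ at a common point of $S$; for $n=1$ this is the tail of the maximum. We prove that the Euler characteristic method is exponentially accurate for all such fields if and only if $S$ has positive reach. On any other set, no formula based on the variance and the second spectral moments has this accuracy. We then find what takes the place of the method. For every compact $S$, the probability equals an explicit geometric integral up to a factor $1+O(u^{-2})$, uniformly in $S$. For every subanalytic $S$, it has a complete asymptotic expansion in rational powers of $u$ and integer powers of $\log u$.
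\end{abstract}

\maketitle

\section{Introduction}

Fix a nonempty compact set $S\subset\R^d$ and independent copies $X_1,\ldots,X_n$ of a smooth stationary centered Gaussian field $X$, normalized so that $X(t)$ and $X'(t)$ are standard normal. The \emph{conjunction probability} is
\[
P_n^X(S,u)=\PP\left(\exists t\in S:\ X_i(t)\geq u \text{ for } i=1,\ldots,n\right),
\]
and we ask how it behaves as $u\to\infty$.

For $n=1$ it is the tail of $\max_S X$, which we denote by $P^X(S,u)$. The double-sum method \cite{Pit} gives its leading term. The tube, Rice and Euler characteristic methods \cite{Sun,AW09,AT} lead to the finer approximation $\sum_j\mu_j(S)\rho_j(u)$, where the $\mu_j(S)$ are the Lipschitz--Killing curvatures of $S$ and
\[
\rho_j(u)=(2\pi)^{-j/2}\int_u^\infty H_j(x)\varphi(x)\,dx .
\]
Here $H_j$ is the monic Hermite polynomial for the standard normal density $\varphi$. The relative error is exponentially small in $u^2$ when $S$ is regular enough. This goes back to Piterbarg \cite{Pit81}, and Taylor, Takemura and Adler \cite{TTA} proved it for locally convex stratified sets, without stationarity.

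One re-entrant corner puts a set outside this theory, and much less is known there. For fields with a finite Karhunen--Lo\`eve expansion on piecewise smooth sets, Takemura and Kuriki \cite{TK} showed that the lower-order terms of the tube formula are in general wrong when the critical radius vanishes. Aza\"\i s and Wschebor \cite{AW14} found the first term for sets with a Minkowski content, and two terms for sets with an outer Minkowski content. Aza\"\i s and Pham \cite{AP} obtained three terms for a class of planar sets, with some extensions to higher dimension, by matching the tail with the volume of the neighborhoods of $S$.

The case $n\geq2$ comes from brain imaging. Worsley and Friston \cite{WF} proposed to approximate $P_n^X$ by the mean Euler characteristic of the conjunction set, namely
\begin{equation}\label{EC}
\mathcal E_n(S,u)=\sum_{j=0}^d b_j\,\mu_j(S)\sum_{j_1+\cdots+j_n=j}\ \prod_{i=1}^n\frac{\rho_{j_i}(u)}{b_{j_i}},
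\qquad b_j=\frac{\Gamma((j+1)/2)}{\Gamma(1/2)} .
\end{equation}
On an interval, the leading term is due to D\k{e}bicki et al.\ \cite{DHJT} and the exponential accuracy of \eqref{EC} to Pham \cite{Pham1}. In $\R^d$, Pham \cite{Pham} proved that the leading term of \eqref{EC} is correct for domains with piecewise $\mathcal C^2$ boundary, and asked whether the method is fully valid. The related problem in which two fields may exceed $u$ at different points is treated in \cite{CX}.

In this paper we determine exactly the sets on which the method is valid, and we describe the probability on the other sets. Recall that the \emph{reach} of $S$ is the largest $\tau\in[0,\infty]$ such that every point at distance less than $\tau$ from $S$ has a unique nearest point in $S$. When $\tau>0$, the curvatures $\mu_j(S)$ are defined by Federer's Steiner formula \cite[Theorem 5.6]{Fed} for the volume of the $\ell$-neighborhood:
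\begin{equation}\label{steiner}
\lambda_d(S^{+\ell})=\sum_{j=0}^d\omega_{d-j}\,\mu_j(S)\,\ell^{d-j},\qquad 0\leq \ell<\tau .
\end{equation}
All index sets are contained in a fixed closed ball $B$.

\medskip
\noindent\textbf{Assumption (A).} $X$ is a stationary centered Gaussian field on $\R^d$, with covariance function $r$, such that:
\begin{itemize}
\item[i.] $r(0)=1$ and $\Var X'(t)$ is the identity matrix;
\item[ii.] $r$ is of class $\mathcal C^6$, so that we may take the paths to be $\mathcal C^2$;
\item[iii.] $|r(s-t)|<1$ for all distinct $s,t\in B$.
\end{itemize}

For $0\leq\theta\leq1/2$, let $X^\theta$ be the field with covariance
\[
r_\theta=r+\theta(1-r)^2=\theta+(1-2\theta)r+\theta r^2 .
\]
It also satisfies (A). In particular the Euler characteristic method makes the same prediction for every $\theta$. Our first result is the following dichotomy.

\begin{theorem}\label{t:reach}
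Let $X$ satisfy (A), let $n\geq1$, and let $S\subset B$ be any nonempty compact set.
\begin{itemize}
\item[(a)] If $S$ has reach zero, then for all $0\leq\theta_1<\theta_2\leq1/2$,
\[
P_n^{X^{\theta_1}}(S,u)-P_n^{X^{\theta_2}}(S,u)=e^{-(n+o(1))u^2/2}.
\]
\item[(b)] If $S$ has positive reach, then for some $c>0$,
\[
P_n^X(S,u)=\mathcal E_n(S,u)+O\big(e^{-(n+c)u^2/2}\big).
\]
\end{itemize}
Consequently, there is a function of $u$ which approximates $P_n^X(S,u)$ with exponentially small relative error for every $X$ satisfying (A) if and only if $S$ has positive reach.
\end{theorem}

Part (b) is the estimate that one expects from \cite{TTA,Pham}. Part (a) shows that no definition of curvatures for more singular sets can extend it: a given formula is exponentially accurate for at most one field in each family $(X^\theta)$.

The next two theorems hold whatever the reach. Give the balls $B(x,\ell)$ the measure
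\[
\Pi(dx,d\ell)=(2\pi)^{-d/2}\,\ell e^{-\ell^2/2}\,dx\,d\ell,\qquad x\in\R^d,\ \ell>0,
\]
and for a compact set $A$ put
\[
\W_n(A)=\Pi^{\otimes n}\big\{A\cap B(x_1,\ell_1)\cap\cdots\cap B(x_n,\ell_n)\neq\emptyset\big\}.
\]
Up to a change of scale, $\W=\W_1$ is the Wills functional (see \cite{Vit}):
\begin{equation}\label{wills}
\W(uS)=\frac{u^d}{(2\pi)^{d/2}}\int_{\R^d}e^{-u^2\dist(t,S)^2/2}dt
=\frac{u^d}{(2\pi)^{d/2}}\int_0^\infty\lambda_d(S^{+\ell/u})\,\ell e^{-\ell^2/2}d\ell .
\end{equation}

\begin{theorem}\label{t:unif}
Let $X$ satisfy (A) and let $n\geq1$. Uniformly over all compact $S\subset B$,
\[
P_n^X(S,u)=\Pb^n(u)\,\W_n(uS)\,\big(1+O(u^{-2})\big).
\]
If $Y$ also satisfies (A) and its covariance is $r(t)+O(|t|^{2m+2})$ at the origin, where $m\geq1$, then with the same uniformity
\[
P_n^X(S,u)=P_n^Y(S,u)\,\big(1+O(u^{-2m})\big).
\]
\end{theorem}

Thus $S$ may be a fractal, or a grid that depends on $u$. The last theorem concerns subanalytic sets. These include all finite unions of polytopes and all compact sets defined by finitely many analytic inequalities, with cusps and tangencies allowed.

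\begin{theorem}\label{t:exp}
Let $X$ satisfy (A) with $r\in\mathcal C^\infty$, let $n\geq1$, and let $S\subset B$ be nonempty, compact and subanalytic. There are rational numbers $\beta_0>\beta_1>\cdots$ tending to $-\infty$ and polynomials $Q_j$ such that, for every $J$,
\[
P_n^X(S,u)=\varphi^n(u)\Big(\sum_{j=0}^Ju^{\beta_j}Q_j(\log u)+o(u^{\beta_J})\Big).
\]
Each term depends on $X$ only through finitely many derivatives of $r$ at $0$. The expansion is the same for all such $X$ if and only if $S$ has positive reach.
\end{theorem}

To our knowledge, Theorem \ref{t:reach}(a) and Theorems \ref{t:unif} and \ref{t:exp} are new even for $n=1$. The idea of interpolating between a field and a trigonometric one with the same second spectral moments is Piterbarg's \cite{Pit81}, and the use of the Laplace transform of a Gaussian maximum to find its tail is due to Lifshits \cite{Lif}. What we add is a pair of bounds on the derivative along the interpolation which need no regularity of the index set. The upper bound is uniform in $S$, and the lower bound detects zero reach.

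Section 2 reduces the theorems to three propositions about a single field. They are proved in Sections 3, 4 and 5. Section 6 compares our formulas with the earlier ones and shows that logarithms do occur. We use the following notation.
\begin{itemize}
\item[-] $\lambda_d$ is Lebesgue measure and $\omega_k$ is the volume of the unit ball of $\R^k$.
\item[-] $B(x,\ell)$ is a closed ball, and $S^{+\ell}=\{x:\dist(x,S)\leq\ell\}$.
\item[-] $\varphi_k$ is the standard normal density on $\R^k$, and $\Pb(u)=\int_u^\infty\varphi$.
\item[-] $\mathcal R_\tau$ is the class of compact subsets of $B$ with reach at least $\tau$. It includes $\emptyset$, and $\mu_j(\emptyset)=0$.
\item[-] $C$ and $c$ are positive constants which may change from line to line.
\end{itemize}
For the inequalities of Slepian, Dudley and Borell--TIS, and for the fact that the maximum of a continuous unit-variance Gaussian field has no atom, see \cite{AT,AW09}.

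\section{Proof of the main theorems}

Given $X_2,\ldots,X_n$, a conjunction occurs when $X_1$ reaches $u$ on a certain compact subset of $S$. It therefore suffices to study one field, provided that the estimates are uniform in the index set. In the three propositions, $X$ satisfies (A).

\begin{proposition}\label{p:unif}
Let $Y$ and $m$ be as in Theorem \ref{t:unif}. There are $C$ and $u_0$ such that, for $u\geq u_0$ and all compact $S\subset B$,
\begin{align}
|P^X(S,u)-P^Y(S,u)|&\leq Cu^{-2m}\,\Pb(u)\W(uS),\label{u1}\\
|P^X(S,u)-\Pb(u)\W(uS)|&\leq Cu^{-2}\,\Pb(u)\W(uS).\label{u2}
\end{align}
\end{proposition}

\begin{proposition}\label{p:zero}
If $S\subset B$ is compact with reach zero, there is $x_0\in S$ with the following property. For $\epsilon>0$ and $0\leq\theta_1<\theta_2\leq1/2$, there is $u_0$ such that
\[
P^{X^{\theta_1}}(S',u)-P^{X^{\theta_2}}(S',u)\geq e^{-(1+\epsilon)u^2/2}
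\]
for all $u\geq u_0$ and all compact $S'$ with $S\cap B(x_0,\epsilon)\subset S'\subset S$.
\end{proposition}

\begin{proposition}\label{p:pos}
Fix $\tau\in(0,\infty)$. There are $c>0$ and events $G_u$ with $\PP(G_u^c)=O(e^{-(1+c)u^2/2})$ such that the following holds. Let $K=\{t\in B:X(t)\geq u\}$ on $G_u$, and $K=\emptyset$ otherwise. For every $S\in\mathcal R_\tau$ we have $S\cap K\in\mathcal R_\tau$, and uniformly in $S$,
\begin{align}
P^X(S,u)&=\sum_{j=0}^d\rho_j(u)\mu_j(S)+O\big(e^{-(1+c)u^2/2}\big),\label{pos1}\\
\E\,\mu_i(S\cap K)&=\sum_{j=0}^{d-i}\frac{b_{i+j}}{b_ib_j}\,\rho_j(u)\mu_{i+j}(S)+O\big(e^{-(1+c)u^2/2}\big).\label{pos2}
\end{align}
\end{proposition}

We say that a field has \emph{finite spectrum} if its spectral measure has finite support. It can then be written as $\langle\xi,\phi(t)\rangle$, where $\xi$ is standard normal in some $\R^N$, the map $\phi$ is analytic, and $|\phi|=1$.

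\begin{lemma}\label{l:finite}
Let $X$ satisfy (A), with $r\in\mathcal C^{2m+2}$ and $m\geq2$. There is a field with finite spectrum which satisfies (A) and has covariance $r(t)+O(|t|^{2m+2})$.
\end{lemma}

\begin{proof}
By Richter's theorem \cite{Ric}, a probability measure can be replaced by a finitely supported one without changing the integrals of finitely many given integrable functions. Apply it to the spectral measure of $X$, the monomials of degree at most $2m$, and the functions $\cos\langle\cdot,t\rangle$ with $t$ in a finite net of $B-B$. Let $\tilde r$ be the cosine transform of the new measure. Only (iii) needs a proof.

We have $0\leq\tilde r(t)-1+|t|^2/2\leq C|t|^4$, where $C$ does not depend on the net. So $|\tilde r(t)|<1$ for $0<|t|\leq c$. On the rest of $B-B$, the function $|r|$ is bounded away from $1$. Both $r$ and $\tilde r$ are $1$-Lipschitz and they agree on the net, so a fine enough net gives (iii).
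\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}]
Replace the $n$ excursion sets, one at a time, by balls $u^{-1}B(x_i,\ell_i)$ integrated against $\Pb(u)\Pi$. At each step, use Tonelli's theorem and apply \eqref{u2} to the intersection of $S$ with the other $n-1$ sets. Each step costs a factor $1+O(u^{-2})$. For the second assertion, \eqref{u1} and \eqref{u2} give the case $n=1$, and we replace the $X_i$ by copies of $Y$ in the same way.
\end{proof}

In particular, for nonempty $S$ and large $u$,
\begin{equation}\label{crude}
\Pb^n(u)\leq P_n^X(S,u)\leq P^X(B,u)^n\leq\big(Cu^d\,\Pb(u)\big)^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:reach}]
(a) Since $r_\theta$ increases with $\theta$, Slepian's inequality shows that $P^{X^\theta}(S',u)$ decreases with $\theta$ for every compact $S'$. Let $S'\subset S$ be the conjunction set of $n-1$ copies of $X^{\theta_2}$. Changing these $n-1$ fields one at a time, we get
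\[
P_n^{X^{\theta_1}}(S,u)-P_n^{X^{\theta_2}}(S,u)\geq\E\big[P^{X^{\theta_1}}(S',u)-P^{X^{\theta_2}}(S',u)\big],
\]
and the integrand is nonnegative. Let $0<\epsilon<1$. We have $r_{\theta_2}\geq1-\epsilon^2/2$ on $B(0,\epsilon)$, so regressing each field on its value at $x_0$ gives
\[
\PP\big(S'\supset S\cap B(x_0,\epsilon)\big)\geq\Big[\frac12\,\Pb\Big(\frac{u+C}{1-\epsilon^2/2}\Big)\Big]^{n-1}.
\]
As $\epsilon$ is arbitrary, Proposition \ref{p:zero} gives the lower bound. The upper bound is in \eqref{crude}.

(b) We prove the estimate uniformly on $\mathcal R_\tau$, by induction on $n$. The case $n=1$ is \eqref{pos1}. By \eqref{crude}, the bound on $\PP(G_u^c)$ and the induction hypothesis, the quantities
\[
P_n^X(S,u),\qquad \E\,P_{n-1}^X(S\cap K,u),\qquad \E\,\mathcal E_{n-1}(S\cap K,u)
\]
agree up to $O(e^{-(n+c)u^2/2})$. In the second comparison we use that there is no error when $K=\emptyset$. By \eqref{pos2} and \eqref{EC}, the last quantity equals $\mathcal E_n(S,u)$ with the same accuracy.
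\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Suppose first that $X$ has finite spectrum, so that $X_i=\langle\xi_i,\phi\rangle$. For $0\leq x\leq1$, let $V(x)$ be the normalized area of the set of unit vectors $(w_1,\ldots,w_n)\in\R^{nN}$ such that
\[
\max_{t\in S}\min_i\,\langle w_i,\phi(t)\rangle\geq\sqrt{(1-x)/n}.
\]
A conjunction requires $\sum_i|\xi_i|^2\geq nu^2$. Polar coordinates with $\sum_i|\xi_i|^2=nu^2(1+z)$ give
\begin{equation}\label{polar}
P_n^X(S,u)=c_{n,N}\,u^{nN}\varphi^n(u)\int_0^\infty V\Big(\frac z{1+z}\Big)(1+z)^{nN/2-1}e^{-nu^2z/2}\,dz .
\end{equation}

The sets measured by $V$ are the fibers of a compact subanalytic set. The theorem of Comte, Lion and Rolin \cite{CLR} states that the volume of such fibers is a polynomial in globally subanalytic functions of $x$ and their logarithms. These functions have convergent Puiseux series at $0+$. Hence, for small $x>0$ and some integers $q$ and $L$,
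\begin{equation}\label{puiseux}
V(x)=\sum_{l=0}^L(\log x)^l\sum_{j\geq0}a_{j,l}\,x^{j/q},
\end{equation}
where negative powers are absent because $V$ is bounded. Watson's lemma applied to \eqref{polar} gives the expansion.

For general $X$, Lemma \ref{l:finite}, Theorem \ref{t:unif} and \eqref{crude} provide, for each $m$, a field $Y$ with finite spectrum such that
\[
|P_n^X(S,u)-P_n^Y(S,u)|\leq C_m\,u^{nd-2m}\varphi^n(u).
\]
The expansions obtained for different $m$ are therefore consistent, and they define that of $X$. The same bound holds for any $Y$ whose covariance has the same derivatives at $0$ up to order $2m$. This proves the second assertion.

If $S$ has positive reach, the expansion is that of $\mathcal E_n$, by Theorem \ref{t:reach}(b). If the reach is zero, take $X$ with finite spectrum. Then $X^{1/2}$ also has finite spectrum, and we may use the same $N$ for both fields. The difference of their probabilities has the form \eqref{polar}, with a function $V$ of the form \eqref{puiseux}. By Theorem \ref{t:reach}(a), this $V$ does not vanish identically near $0$. Its leading term gives a term in which the two expansions differ.
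\end{proof}

\section{Proof of Proposition \ref{p:unif}}

Let $A$ be a finite set and $v>0$. Let $(Z(t))_{t\in A}$ be a centered Gaussian vector with unit variances and correlations $\kappa(s,t)\in(-1,1)$ for $s\neq t$. Writing $p_{s,t}$ for the density of $(Z(s),Z(t))$, put
\[
\nu(s,t)=p_{s,t}(v,v)\,\PP\big(\max_AZ\leq v\ \big|\ Z(s)=Z(t)=v\big).
\]
If $\kappa$ is an affine function of $\theta$, Plackett's identity \cite{Pla} reads
\begin{equation}\label{plackett}
\frac d{d\theta}\PP\big(\max_AZ\leq v\big)=\frac12\sum_{s\neq t}\dot\kappa(s,t)\,\nu(s,t).
\end{equation}
Given $Z(s)=Z(t)=v$, no third coordinate has an atom at $v$. Indeed, it would have to equal $aZ(s)+(1-a)Z(t)$, whose variance is $1$ only if $a\in\{0,1\}$. So $\nu$ is continuous in $\kappa$, and \eqref{plackett} also holds for singular correlation matrices.

We need two lemmas. The first one sums $\nu$ over two separated sets, and will be used again in Section 4.

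\begin{lemma}\label{l:two}
Suppose that $Z(t)=\langle\xi,k(t)\rangle+R(t)$, where $k$ is deterministic and $\xi$ is standard normal in $\R^2$ and independent of $R$. Let $A_1,A_2\subset A$ be nonempty. Assume that $|\det(x_1,x_2)|\geq\Delta>0$ whenever each $x_i$ is in the convex hull of $k(A_i)$. Then, for fixed $R$, the map
\[
\Lambda(\xi)=\big(\max_{A_1}Z,\ \max_{A_2}Z\big)
\]
is a bijection of $\R^2$ with a $(2/\Delta)$-Lipschitz inverse. With $\xi^*=\Lambda^{-1}(v,v)$,
\[
J\leq\sum_{s\in A_1,\,t\in A_2}\nu(s,t)\leq\frac J\Delta,\qquad\text{where}\quad
J=\E\big[\varphi_2(\xi^*)\,\I_{\{\langle\xi^*,k\rangle+R\leq v\text{ on }A\}}\big].
\]
\end{lemma}

\begin{proof}
Integrating along a segment gives $\Lambda(\xi)-\Lambda(\xi')=M(\xi-\xi')$, where the $i$th row of $M$ is in the convex hull of $k(A_i)$. Since $|k|\leq1$, the least singular value of $M$ is at least $\Delta/2$. Thus $\Lambda$ is injective with closed range, and the range is open by invariance of domain.

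Let $\xi_{st}$ be the value of $\xi$ for which $Z(s)=Z(t)=v$, and let $E_{st}$ be the event that $\langle\xi_{st},k\rangle+R\leq v$ on $A$. Conditioning on $R$ gives
\[
\nu(s,t)=|\det(k(s),k(t))|^{-1}\,\E\big[\varphi_2(\xi_{st})\I_{E_{st}}\big],
\]
and the absolute determinant lies in $[\Delta,1]$. On $E_{st}$ we have $\xi_{st}=\xi^*$. The union of the $E_{st}$ is the event in $J$. They are almost surely disjoint, because no third coordinate has an atom at $v$.
\end{proof}

Observe that $\W(A)$ is comparable, with constants depending only on $d$, to the number of unit lattice cubes that meet $A$. Also $\W(A)\geq1$ if $A\neq\emptyset$.

\begin{lemma}\label{l:comp}
For $L\geq1$ and $p\geq2$ there are $C$ and $v_0$, depending only on $d,L,p$, with the following property. Let $A\subset\R^d$ be finite and $v\geq v_0$. Let $Z_0,Z_1$ be vectors as above, whose correlations satisfy
\[
L^{-1}|s-t|^2\leq v^2(1-\kappa_i)\leq L|s-t|^2,\qquad 1+\kappa_i\geq L^{-1},\qquad v^2|\kappa_0-\kappa_1|\leq\epsilon|s-t|^p .
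\]
Then
\[
\big|\PP(\max_AZ_0\geq v)-\PP(\max_AZ_1\geq v)\big|\leq C\epsilon\,\Pb(v)\W(A).
\]
\end{lemma}

\begin{proof}
After a small perturbation, which at most doubles $L$, both vectors are nondegenerate. Let $Z$ have correlation $\kappa=(1-\theta)\kappa_0+\theta\kappa_1$. By \eqref{plackett}, it suffices to show that, for each unit lattice cube $Q$,
\begin{equation}\label{cube}
\sum_{s\in A\cap Q}\ \sum_{t\neq s}v^{-2}|s-t|^p\,\nu(s,t)\leq C\,\Pb(v).
\end{equation}
Let $A'\subset A$ have bounded diameter and contain $s_0$. Let $R$ be the residual of $Z$ after regression on some coordinates that include $Z(s_0)$. Then $R(s_0)=0$ and $\E(R(s)-R(t))^2\leq2L|s-t|^2/v^2$. The Dudley and Borell--TIS inequalities give
\begin{equation}\label{resid}
\PP\big(v\max_{A'}|R|>y\big)\leq Ce^{-cy^2},\qquad y>0 .
\end{equation}

$\bullet$ \emph{Distant pairs.} Let $Q'$ be a lattice cube at distance $D$ from $Q$. Take $s_0\in A_1=A\cap Q$ and $t_0\in A_2=A\cap Q'$. Regression on $(Z(s_0),Z(t_0))$ gives $Z=\langle\xi,k\rangle+R$, with
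\[
|\det(k(s_0),k(t_0))|=\sqrt{1-\kappa(s_0,t_0)^2}\geq\frac D{Lv}.
\]
The sets $k(A_1)$ and $k(A_2)$ have diameter at most $C/v$. So Lemma \ref{l:two} applies with $\Delta=1/v$, as soon as $D$ is at least a constant $D_0$.

Let $s\in A_1$ and $t\in A_2$ be maximizers for $\xi=\xi^*$, and put $w=(k(s)+k(t))/2$. Then $|w|^2\leq(1+\kappa(s,t))/2\leq1-D^2/(2Lv^2)$, and therefore
\[
\frac{|\xi^*|^2}2\geq v\langle\xi^*,w\rangle-\frac{v^2|w|^2}2\geq\frac{v^2}2+\frac{D^2}{4L}-v\max_{A_1\cup A_2}|R| .
\]
By \eqref{resid},
\[
\sum_{A_1\times A_2}\nu\leq Cv\varphi(v)e^{-D^2/(4L)}\leq Cv^2\,\Pb(v)e^{-D^2/(4L)}.
\]
Summing over $Q'$ bounds the contribution of these pairs to \eqref{cube}.

$\bullet$ \emph{Close pairs.} The other pairs lie in a set $A'\subset A$ of bounded diameter, on which $v^{-2}|s-t|^p\leq C(1-\kappa)$. Replacing $A$ by $A'$ can only increase $\nu$, and we do so. Let $F$ be the distribution function of $\max_{A'}Z$, and let $G$ be an independent standard normal variable. The maximum of $\sqrt{1-\sigma}\,Z+\sqrt\sigma\,G$ has distribution function $\E F((v-\sqrt\sigma G)/\sqrt{1-\sigma})$. Differentiating at $\sigma=0$ and using \eqref{plackett}, we find
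\begin{equation}\label{ident}
\sum_{s\neq t}(1-\kappa(s,t))\,\nu(s,t)=F''(v)+vF'(v).
\end{equation}

For large $v$ we have $\kappa\geq0$ on $A'$. Regression on one coordinate then gives $\max_{A'}Z\leq Z(s_0)_++\max_{A'}|R|$. Combine this with \eqref{resid} and the inequality $\Pb(x-y)\leq e^{(x+1)y}\,\Pb(x)$ for $x,y\geq0$. The result is
\[
\Pb(x)\leq1-F(x)\leq C\,\Pb(x),\qquad v/2\leq x\leq2v .
\]
Define $h$ by $1-F=\Pb\circ h$. Then $x-C/v\leq h(x)\leq x$ on this interval. By Ehrhard's inequality \cite{Ehr}, $h$ is concave. Comparing $h'(v)$ with the slopes of the chords over $[v/2,v]$ and $[v,2v]$ gives $|h'(v)-1|\leq C/v^2$. Hence, at the point $v$,
\[
F''+vF'=\varphi(h)\big(h''+h'(v-hh')\big)\leq C\varphi(v)/v\leq C\,\Pb(v).
\]
Together with \eqref{ident}, this proves \eqref{cube}.
\end{proof}

We now prove the proposition. By monotone approximation, we may assume that $S$ is finite and nonempty. Estimate \eqref{u1} is Lemma \ref{l:comp} with $A=uS$, $v=u$, $p=2m+2$ and $\epsilon=Cu^{-2m}$.

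Any two fields satisfying (A) obey \eqref{u1} with $m=1$. So it suffices to prove \eqref{u2} for one field $X=\langle\xi,\phi\rangle$ with finite spectrum, which exists by Lemma \ref{l:finite}. We compare both $\W(uS)$ and $P^X(S,u)/\Pb(u)$ with
\[
\mathcal L(u)=\E\exp\big(u\max_SX-u^2/2\big).
\]

For $v\geq u$, Lemma \ref{l:comp} applies on $A=uS$, with $p=4$ and $\epsilon=Cu^{-2}$, to
\[
Z_0(x)=X(x/v),\qquad Z_1(x)=\frac uvX(x/u)+\sqrt{1-\frac{u^2}{v^2}}\;G .
\]
Recall Pickands' lemma for a finite set (see \cite{Pit,HR}). If $W$ is a centered Gaussian vector and $2v^2(1-\kappa(s,t))\to\Var(W(s)-W(t))$ as $v\to\infty$, then
\[
\PP(\max_AZ\geq v)/\Pb(v)\longrightarrow\E\max_Ae^{W-\Var(W)/2}.
\]
For $Z_0$, take $W(x)=\langle X'(0),x\rangle$; completing the square shows that the limit is $\W(uS)$. For $Z_1$, take $W(x)=uX(x/u)$; the limit is $\mathcal L(u)$. Thus
\begin{equation}\label{lap}
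|\mathcal L(u)-\W(uS)|\leq Cu^{-2}\W(uS).
\end{equation}

Next, write $\max_SX=|\xi|\eta$, where $\eta\leq1$ is independent of $|\xi|$. Then $P^X(S,u)/\Pb(u)=\E f_u(\eta)$ and $\mathcal L(u)=\E g_u(\eta)$, with
\[
f_u(y)=\PP(y|\xi|\geq u)/\Pb(u),\qquad g_u(y)=\E e^{uy|\xi|-u^2/2}.
\]
For $y\leq1/2$, both functions are $O(e^{-u^2/4})$. For $1/2\leq y\leq1$, put $z=u^2(1-y^2)$. The density of $|\xi|$ is proportional to $x^{N-1}e^{-x^2/2}$. Hence, uniformly in $y$ and with the same constant $c_N$,
\begin{align*}
f_u(y)&=c_Nu^{N-1}y^{2-N}e^{-z/(2y^2)}\big(1+O(u^{-2})\big),\\
g_u(y)&=c_Nu^{N-1}y^{N-1}e^{-z/2}\big(1+O(u^{-2})\big).
\end{align*}
Since $1-y\leq z/u^2$, we get
\[
|f_u(y)-g_u(y)|\leq Cu^{N-3}(1+z)^2e^{-z/2}\leq Cu^{-2}g_{u/2}(y).
\]
Therefore $|P^X(S,u)/\Pb(u)-\mathcal L(u)|\leq Cu^{-2}(1+\mathcal L(u/2))$. By \eqref{lap} and a count of cubes, $1+\mathcal L(u/2)\leq C\W(uS)$. This and \eqref{lap} give \eqref{u2}. \qed

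\section{Proof of Proposition \ref{p:zero}}

Along the family $r_\theta$, all terms of \eqref{plackett} are nonnegative. So it is enough to find one sufficiently likely way for the field to have two separated global maxima on $S$.

Since the reach is zero, there are points at distance $\ell_j\to0$ from $S$ with two distinct nearest points $p_j,q_j\in S$. Passing to a subsequence, we may assume that $p_j,q_j\to x_0$. The midpoint $z_j=(p_j+q_j)/2$ satisfies
\begin{equation}\label{mid}
\dist(z_j,S)\geq\ell_j-\sqrt{\ell_j^2-|p_j-q_j|^2/4}\geq\frac{|p_j-q_j|^2}{8\ell_j}.
\end{equation}

\begin{lemma}\label{l:h}
Let $0<\theta<1/2$ and $\epsilon>0$. The Cameron--Martin space of $X^\theta$ contains a function $h$ with $\|h\|^2<1+\epsilon/2$ and $\max_Sh=1$, such that this maximum is attained at exactly two points, both in $B(x_0,\epsilon)$.
\end{lemma}

\begin{proof}
Fix a small $\sigma>0$, and then a large $j$. For $w\in\R^d$ put
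\[
h_w(t)=r_\theta(t-z_j)+\langle w,r_\theta'(t-z_j)\rangle,\qquad\Theta(w)=\max_Sh_w .
\]
Then $\|h_w\|^2=1+|w|^2$, $h_w(z_j)=1$, and $\Theta$ is convex. For $|w|\leq\sigma$, Taylor's formula gives
\begin{equation}\label{low}
\Theta(w)\geq\tfrac12\big(h_w(p_j)+h_w(q_j)\big)\geq1-C|p_j-q_j|^2 .
\end{equation}
As $|r_\theta'|\leq1$, each maximizer $t$ of $h_w$ on $S$ has $r_\theta(t-z_j)\geq1-\sigma-C|p_j-q_j|^2$. With our choice of $\sigma$ and $j$, it is so close to $z_j$ that $t\in B(x_0,\epsilon)$ and $|r_\theta'(t-z_j)|\geq|t-z_j|/2$.

Let $w$ minimize $\Theta$ on $B(0,\sigma)$, and suppose that $h_w$ has a unique maximizer $t$ on $S$. Then $\Theta$ is differentiable at $w$, with gradient $g=r_\theta'(t-z_j)$. Since $z_j\notin S$, we have $g\neq0$, so $w=-\sigma g/|g|$. By \eqref{mid},
\[
\Theta(w)\leq1-\sigma|g|\leq1-\frac{\sigma}{16\ell_j}|p_j-q_j|^2 .
\]
For large $j$ this contradicts \eqref{low}. Hence $h_w$ has two distinct maximizers $a,b$ on $S$. Put
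\[
h=h_w/\Theta(w)-\delta\,\big(1-r(\cdot-a)\big)\big(1-r(\cdot-b)\big).
\]
On $S$, the product is nonnegative and vanishes only at $a$ and $b$. It lies in the sum of the Cameron--Martin spaces of the kernels $1$, $r$ and $r^2$, which is the space of $r_\theta$. A small $\delta>0$ gives the result.
\end{proof}

Call a finite set $A\subset S$ \emph{$u$-dense} if every point of $S\cap B(x_0,\epsilon)$ is within $1/u$ of $A$. Fix $\theta\in(\theta_1,\theta_2)$. We claim that there is $u_\theta$ such that
\begin{equation}\label{deriv}
-\frac{\partial}{\partial\theta}P^{X^\theta}(A,u)\geq e^{-(1+\epsilon/2)u^2/2}\quad\text{for all $u\geq u_\theta$ and all $u$-dense $A$.}
\end{equation}
In its proof, constants may depend on $\theta$ and $\epsilon$, but not on $u$ or $A$.

Take $h$ from Lemma \ref{l:h}, with maximizers $a$ and $b$. Regression on $(X^\theta(a),X^\theta(b))$ gives $X^\theta=\langle\xi,k\rangle+R$. Accordingly $h=\langle w,k\rangle+h^\perp$, where $w\in\R^2$, the function $h^\perp$ is in the Cameron--Martin space of $R$, and $\|h\|^2=|w|^2+\|h^\perp\|^2$.

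The vectors $k(a)$ and $k(b)$ are linearly independent. So there are $\Delta>0$ and $0<\delta<|a-b|/3$ such that, for large $u$, Lemma \ref{l:two} applies with $v=u$ to
\[
A_1=A\cap B(a,\delta),\qquad A_2=A\cap B(b,\delta).
\]
Choose $M$ with $\PP(\max_B|R|\leq M)\geq1/2$. By the Cameron--Martin formula and symmetry,
\[
\PP\big(\max_B|R-uh^\perp|\leq M\big)\geq\tfrac12e^{-u^2\|h^\perp\|^2/2}.
\]
On this event $\Lambda(uw)=(u,u)+O(1)$, because $h$ is Lipschitz and $A$ is $u$-dense. Hence $\xi^*=uw+O(1)$, and $\langle\xi^*,k\rangle+R=uh+O(1)$ on $B$. Outside the two balls, $h\leq1-c$ on $S$. So $\langle\xi^*,k\rangle+R\leq u$ on all of $A$ when $u$ is large, and Lemma \ref{l:two} gives
\[
\sum_{A_1\times A_2}\nu\geq\exp\big(-u^2\|h\|^2/2-Cu\big).
\]
Now $\dot\kappa=(1-r)^2$ is bounded below on $A_1\times A_2$, so \eqref{plackett} proves \eqref{deriv}.

For each integer $m$, the set of $\theta$ for which \eqref{deriv} holds with $u_\theta=m$ is closed in $(\theta_1,\theta_2)$, since $\nu$ is continuous. These sets cover the interval, so one of them has positive measure. The left side of \eqref{deriv} is always nonnegative. Integrating it gives
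\[
P^{X^{\theta_1}}(A,u)-P^{X^{\theta_2}}(A,u)\geq c\,e^{-(1+\epsilon/2)u^2/2}
\]
for all large $u$ and all $u$-dense $A$. Finally, let $A$ increase to a dense subset of $S'$. \qed

\section{Proof of Proposition \ref{p:pos}}

In this section, a quantity is \emph{negligible} if it is $O(e^{-(1+c)u^2/2})$ uniformly in $S\in\mathcal R_\tau$.

\subsection{Preliminaries on sets of positive reach}

Let $S\in\mathcal R_\tau$ be nonempty, let $U=\{x:\dist(x,S)<\tau/2\}$, and let $\pi:U\to S$ be the nearest point map. We use three facts from \cite[Theorem 4.8]{Fed}. First, $\pi$ is $2$-Lipschitz. Second, for $t\in S$ and $|w|<\tau/2$, we have $\pi(t+w)=t$ if and only if $w$ is normal to $S$ at $t$, that is, $w$ lies in the polar of the tangent cone. Third, every normal vector $w$ at $t$ satisfies
\begin{equation}\label{normal}
\langle w,s-t\rangle\leq\frac{|w|\,|s-t|^2}{2\tau},\qquad s\in S .
\end{equation}

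The map $\pi$ is the gradient of the convex function $\max_{t\in S}(\langle x,t\rangle-|t|^2/2)$. So for almost every $x$, the matrix $\pi'(x)$ is symmetric with eigenvalues in $[0,2]$. Define $e_j(x)$ by
\[
\det\big(\sigma(I-\pi'(x))+\pi'(x)\big)=\sum_{j=0}^d\sigma^{d-j}e_j(x).
\]
For $0<\sigma\leq1$, this is the Jacobian of the bijection $x\mapsto\pi(x)+\sigma(x-\pi(x))$ from $S^{+\ell}$ onto $S^{+\sigma\ell}$. Comparing powers of $\sigma$ in \eqref{steiner}, we get
\begin{equation}\label{ej}
\int_{S^{+\ell}}e_j(x)\,dx=\omega_{d-j}\,\mu_j(S)\,\ell^{d-j},\qquad0<\ell<\tau/2 .
\end{equation}
In particular the $\mu_j$ are bounded on $\mathcal R_\tau$. Federer's kinematic formula \cite[Theorem 6.11]{Fed}, applied to $S$ and a ball, reads
\begin{equation}\label{kin}
\int_{\R^d}\mu_j(S\cap B(x,\ell))\,dx=\sum_{i=0}^{d-j}\frac{b_{i+j}}{b_ib_j}\,\mu_{i+j}(S)\,\omega_{d-i}\,\ell^{d-i}.
\end{equation}
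The next lemma is known (see \cite{AL}), and we recall its proof.

\begin{lemma}\label{l:balls}
The intersection of $S\in\mathcal R_\tau$ with any family of closed balls of radii less than $\tau$ belongs to $\mathcal R_\tau$.
\end{lemma}

\begin{proof}
The class $\mathcal R_\tau$ is closed under Hausdorff limits \cite[Theorem 4.13]{Fed}, so it is enough to treat one ball $B_1=B(x_1,\ell_1)$. Suppose that a point $x_0$ at distance $\ell_0<\tau$ from $S\cap B_1$ has two nearest points $a\neq b$ in this set. For $0\leq\sigma\leq1$, the ball
\[
B_\sigma=\big\{y:(1-\sigma)(|y-x_0|^2-\ell_0^2)+\sigma(|y-x_1|^2-\ell_1^2)\leq0\big\}
\]
contains $a$ and $b$ and has radius less than $\tau$. The point of $S$ nearest to its center is therefore unique, continuous in $\sigma$, and interior to $B_\sigma$. It moves within the union of the interiors of $B_0$ and $B_1$, from the first to the second. At some time it lies in both, which contradicts the definition of $\ell_0$.
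\end{proof}

\subsection{Detailed proof}

For $t\in B$, the field $R_t=X-X(t)r(\cdot-t)$ is independent of $X(t)$. Fix a small $\delta>0$, and call $t$ \emph{regular} if
\[
u\leq X(t)\leq(1+\delta)u\qquad\text{and}\qquad\|R_t\|_{\mathcal C^2(B)}\leq\delta u .
\]
Let $G_u$ be the event that every $t\in B$ with $X(t)\geq u$ is regular. Fix $\sigma>0$. If $G_u$ fails, then either $\max_BX>(1+\delta)u$, or
\[
X(t)\pm\sigma\,\partial^\alpha R_t(s)\geq(1+\sigma\delta)u
\]
for some $s,t\in B$, some sign and some $|\alpha|\leq2$. The left side has variance at most $1+C\sigma^2$. Taking $\sigma$ small, we see from the Borell--TIS inequality that $\PP(G_u^c)$ is negligible.

Put $\epsilon=\tau/8$. If $t$ is regular, then $X/u$ is within $C\delta$ of $r(\cdot-t)$ in $\mathcal C^2(B)$. By (A), we can choose $\eta\leq\epsilon$, and then $\delta$, so that for every regular $t$ we have $X<u$ on $B\setminus B(t,\eta)$ and
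\begin{equation}\label{shape}
X\leq(1+\epsilon^2)u,\qquad|X'|\leq\epsilon u,\qquad X''\preceq-\tfrac u2I\qquad\text{on }B\cap B(t,\eta).
\end{equation}
A nonempty $K$ is then the intersection of $B\cap B(t,\eta)$ with the sets
\[
\big\{y:X(s)+\langle X'(s),y-s\rangle-\tfrac u4|y-s|^2\geq u\big\},\qquad s\in B\cap B(t,\eta).
\]
These are balls of radius at most $3\epsilon$. Lemma \ref{l:balls} gives $S\cap K\in\mathcal R_\tau$.

\medskip
$\bullet$ \emph{Proof of \eqref{pos1}.} We use a Rice formula on $U$. Define
\[
F(x)=u(x-\pi(x))-X'(\pi(x)),\qquad N(y)=\operatorname{card}\{x\in U:F(x)=y,\ \pi(x)\text{ is regular}\}.
\]
Let $|y|\leq\epsilon u$, let $x$ be counted by $N(y)$, and put $t=\pi(x)$. The vector $X'(t)+y=u(x-t)$ is normal to $S$ at $t$, and its length is at most $2\epsilon u$. By \eqref{normal} and \eqref{shape},
\[
X(s)-X(t)+\langle y,s-t\rangle\leq\Big(\frac u8-\frac u4\Big)|s-t|^2,\qquad s\in S\cap B(t,\eta).
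\]
So $t$ is the unique maximizer of $X+\langle y,\cdot\rangle$ on $S\cap\{X\geq u\}$. As $t$ determines $x$, we get $N(y)\leq\I_{\{\max_SX\geq u\}}$.

Conversely, suppose that $G_u$ holds and $\max_SX>u$. For all small enough $y$, a maximizer $t$ of $X+\langle y,\cdot\rangle$ on $S$ is regular, and $x=t+(X'(t)+y)/u$ is counted by $N(y)$. Let $N_\sigma$ be the average of $N$ over $B(0,\sigma)$. It follows that, as $\sigma\to0$, all limit points of $\E N_\sigma$ are within $\PP(G_u^c)$ of $P^X(S,u)$.

By the area formula for Lipschitz maps,
\[
\E N_\sigma=\frac1{\omega_d\sigma^d}\int_U\E\Big[|\det F'(x)|\,\I_{\{|F(x)|\leq\sigma,\ \pi(x)\text{ regular}\}}\Big]dx,
\]
where $F'=u(I-\pi')-X''(t)\pi'$ and $t=\pi(x)$. If $t$ is regular, then $\det F'\geq0$. Indeed, when $\pi'$ is invertible, $F'(\pi')^{-1}=u((\pi')^{-1}-I)-X''(t)\succeq0$, and the general case follows by continuity. So we drop the absolute value.

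Next we replace ``$t$ is regular'' by ``$X(t)\geq u$''. The error is at most a constant times
\[
\sup_{t,w}\ \varphi_d(w)\,\E\Big[\big(u+X(t)+\|R_t\|_{\mathcal C^2(B)}\big)^d\,\I_{\{X(t)\geq u,\ t\text{ not regular}\}}\ \Big|\ X'(t)=w\Big].
\]
Under this conditioning, $X(t)$ is standard normal and independent of $R_t$, and the mean of $R_t$ is $O(|w|)$ in $\mathcal C^2(B)$. For $|w|\leq cu$ with $c$ small, the expression is negligible by the Borell--TIS inequality. For $|w|>cu$, it is negligible because of the factor $\varphi_d(w)$.

By stationarity, $(X(t),X''(t))$ is independent of $X'(t)$. Given $X(t)=z$, every principal minor of order $j$ of $-X''(t)$ has mean $H_j(z)$, in any orthonormal basis \cite[Sections 11.6--11.7]{AT}. Expanding the determinant in an eigenbasis of $\pi'(x)$ gives
\[
\E[\det F'(x)\mid X(t)=z]=\sum_{j=0}^du^{d-j}e_j(x)H_j(z).
\]
Let $\sigma\to0$. Up to a negligible error, $P^X(S,u)$ equals
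\[
\sum_{j=0}^d\rho_j(u)\,\Big(\frac u{\sqrt{2\pi}}\Big)^{d-j}\int_Ue^{-u^2\dist(x,S)^2/2}\,e_j(x)\,dx .
\]
By \eqref{ej}, the coefficient of $\rho_j(u)$ is $\mu_j(S)$ times the standard Gaussian measure of the centered ball of radius $u\tau/2$ in $\R^{d-j}$. This proves \eqref{pos1}.

\medskip
$\bullet$ \emph{Proof of \eqref{pos2}.} For $0<\ell<\tau$, formula \eqref{steiner} gives
\[
\sum_{i=0}^d\omega_{d-i}\,\ell^{d-i}\,\E\mu_i(S\cap K)=\int_{B^{+\ell}}\PP\big(S\cap B(x,\ell)\cap K\neq\emptyset\big)\,dx .
\]
By Lemma \ref{l:balls} and \eqref{pos1}, the integrand is $\sum_j\rho_j(u)\mu_j(S\cap B(x,\ell))$ up to a negligible error. Apply \eqref{kin}, and identify the coefficients of the two polynomials in $\ell$ from $d+1$ fixed values of $\ell$. \qed

\section{Comparing with earlier formulas and some examples}

\subsection{The leading term}

In $\W_n(uS)$, integrate first over a common translation of the $n$ balls. If their intersection $T$ is nonempty, this gives $\lambda_d(uS-T)=u^d(\lambda_d(S)+o(1))$. By dominated convergence, $u^{-d}\W_n(uS)$ tends to $\lambda_d(S)$ times a constant depending on $n$ and $d$. So Theorem \ref{t:unif} extends the formula of \cite{Pham} to every compact set.

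For $n=1$, the first integral in \eqref{wills} is a Laplace--Stieltjes transform in $u^2$. Let $0\leq D\leq d$ and $0<M<\infty$. By Karamata's Tauberian theorem,
\[
P^X(S,u)\sim M\,\frac{2^{(d-D)/2}\,\Gamma(1+(d-D)/2)}{(2\pi)^{d/2}}\,u^D\,\Pb(u)
\]
holds if and only if $\lambda_d(S^{+\ell})\sim M\ell^{d-D}$ as $\ell\to0$. Thus the Minkowski measurability assumed in \cite{AW14} is also necessary.

\subsection{Three terms from the Steiner formula}

The correspondence of Aza\"\i s and Pham \cite{AP} holds in every dimension and needs no smoothness of the boundary.

\begin{corollary}
Let $X$ satisfy (A), let $d\geq2$, and let $S\subset B$ be compact with $\lambda_d(\partial S)=0$. If
\[
\lambda_d(S^{+\ell})=m_d+2m_{d-1}\ell+\pi m_{d-2}\ell^2+o(\ell^2)\qquad\text{as }\ell\to0,
\]
then
\[
P^X(S,u)=m_d\rho_d(u)+m_{d-1}\rho_{d-1}(u)+m_{d-2}\rho_{d-2}(u)+o\big(u^{d-3}\varphi(u)\big).
\]
\end{corollary}

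\begin{proof}
Put $a=u/\sqrt{2\pi}$, so that $\rho_j/\Pb=a^j(1+O(u^{-2}))$. For compact $T\subset B$, let
\[
\mathcal D(T)=P^X(T,u)/\Pb(u)-\W(uT)-\lambda_d(T)\big(\rho_d(u)/\Pb(u)-a^d\big).
\]
By \eqref{wills}, $\W(uS)=\sum_{j=d-2}^dm_ja^j+o(u^{d-2})$. So we must show that $\mathcal D(S)=o(u^{d-2})$. If $T$ has positive reach, \eqref{steiner} and \eqref{pos1} give $\mathcal D(T)=O(u^{d-3})$. For every $T$, \eqref{u2} gives
\[
\limsup_{u\to\infty}u^{2-d}|\mathcal D(T)|\leq C\lambda_d(T).
\]
This settles the case $\lambda_d(S)=0$. Otherwise, choose smooth compact domains with $S_1\subset\operatorname{int}S_2\subset S$ and $\lambda_d(S\setminus S_1)\leq\epsilon$, and put $T=S\setminus\operatorname{int}S_1$. Then
\[
\mathcal D(S)=\mathcal D(S_2)+\mathcal D(T)-\mathcal D(S_2\cap T)+O(e^{-cu^2}).
\]
Indeed, the corresponding identity for hitting indicators fails only if the excursion set, or the ball, meets both $S_1$ and $S\setminus S_2$, and these sets are a positive distance apart. For the excursion set, apply the Borell--TIS inequality to $X(s)+X(t)$. Both $S_2$ and $S_2\cap T$ have positive reach, so $\limsup u^{2-d}|\mathcal D(S)|\leq C\epsilon$.
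\end{proof}

\subsection{A logarithmic term}

A fractional power of $u$ was found in \cite{AP} for two tangent curves. Logarithms appear in dimension three. Let $S=S_-\cup S_+$, where
\[
S_-=[-1,1]^2\times[-2,0],\qquad S_+=\{(x,y,z):|x|\leq1,\ |y|\leq1,\ x^2y^2\leq z\leq2\}.
\]
Both pieces have positive reach. So for small $\ell$, the volume $\lambda_3(S^{+\ell})$ is a polynomial minus
\[
\lambda_3(S_-^{+\ell}\cap S_+^{+\ell})=\int_{[-1,1]^2}(2\ell-x^2y^2)_+\,dx\,dy+O(\ell^2)=\tfrac43(2\ell)^{3/2}\log\tfrac1\ell+O(\ell^{3/2}).
\]
By \eqref{wills} and Theorem \ref{t:unif}, there are positive constants $c_0,c_1,c_2$ such that
\[
P^X(S,u)=\varphi(u)\big(c_0u^2+c_1u-c_2\sqrt u\,\log u+O(\sqrt u)\big).
\]

\medskip
We end with a point that our argument does not settle. Theorem \ref{t:reach}(a) leaves room for one exceptional field in each family $(X^\theta)$. Cancellations of a similar kind occur for volumes of neighborhoods when $d\geq3$ \cite{HHL}. Is there a set of reach zero and a single field satisfying (A) for which a formula of the form \eqref{EC} happens to be exponentially accurate?

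\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{AL} D. Attali and A. Lieutier, Geometry-driven collapses for converting a \v Cech complex into a triangulation of a nicely triangulable shape, \emph{Discrete Comput. Geom.} 54 (2015).

\bibitem{AP} J.-M. Aza\"\i s and V.-H. Pham, Asymptotic formula for the tail of the maximum of smooth stationary Gaussian fields on non locally convex sets, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{AW09} J.-M. Aza\"\i s and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{AW14} J.-M. Aza\"\i s and M. Wschebor, The tail of the maximum of smooth Gaussian fields on fractal sets, \emph{J. Theoret. Probab.} 27 (2014).

\bibitem{CX} D. Cheng and Y. Xiao, The expected Euler characteristic approximation to excursion probabilities of Gaussian vector fields, arXiv:2301.06634.

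\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, \emph{Illinois J. Math.} 44 (2000).

\bibitem{DHJT} K. D\k{e}bicki, E. Hashorva, L. Ji and K. Tabi\'s, On the probability of conjunctions of stationary Gaussian processes, \emph{Statist. Probab. Lett.} 88 (2014).

\bibitem{Ehr} A. Ehrhard, Sym\'etrisation dans l'espace de Gauss, \emph{Math. Scand.} 53 (1983).

\bibitem{Fed} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959).

\bibitem{HHL} M. Heveling, D. Hug and G. Last, Does polynomial parallel volume imply convexity?, \emph{Math. Ann.} 328 (2004).

\bibitem{HR} J. H\"usler and R.-D. Reiss, Maxima of normal random vectors: between independence and complete dependence, \emph{Statist. Probab. Lett.} 7 (1989).

\bibitem{Lif} M. A. Lifshits, Tail probabilities of Gaussian suprema and Laplace transform, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994).

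\bibitem{Pham} V.-H. Pham, Asymptotic formula for the conjunction probability of smooth stationary Gaussian fields, arXiv:1909.07090.

\bibitem{Pham1} V.-H. Pham, Conjunction probability of smooth centered Gaussian processes, arXiv:1909.07086.

\bibitem{Pit81} V. I. Piterbarg, Comparison of distribution functions of maxima of Gaussian processes, \emph{Theory Probab. Appl.} 26 (1981).

\bibitem{Pit} V. I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}, Amer. Math. Soc., 1996.

\bibitem{Pla} R. L. Plackett, A reduction formula for normal multivariate integrals, \emph{Biometrika} 41 (1954).

\bibitem{Ric} H. Richter, Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten, \emph{Bl. Deutsch. Ges. Versicherungsmath.} 3 (1957).

\bibitem{Sun} J. Sun, Tail probabilities of the maxima of Gaussian random fields, \emph{Ann. Probab.} 21 (1993).

\bibitem{TK} A. Takemura and S. Kuriki, Tail probability via the tube formula when the critical radius is zero, \emph{Bernoulli} 9 (2003).

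\bibitem{TTA} J. Taylor, A. Takemura and R. J. Adler, Validity of the expected Euler characteristic heuristic, \emph{Ann. Probab.} 33 (2005).

\bibitem{Vit} R. A. Vitale, The Wills functional and Gaussian processes, \emph{Ann. Probab.} 24 (1996).

\bibitem{WF} K. J. Worsley and K. J. Friston, A test for a conjunction, \emph{Statist. Probab. Lett.} 47 (2000).

\end{thebibliography}

\end{document}
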